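\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Pf}{Pf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\T}{{\mathsf T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Constant Term Approach to Hankel Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given for the Motzkin, Delannoy, and Narayana Pfaffian
evaluations that Ishikawa and Koutschan established by computer algebra.
Each matrix entry is the constant term of a Wronskian of Laurent
polynomials. Multiplying out this Wronskian factors the matrix as
$PBP^\T$ with $P$ triangular and $B$ tridiagonal, and the Pfaffian can be
read off. No integrals, orthogonal polynomials, or summation algorithms
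are needed. The same computation evaluates the Pfaffians in the closing
conjecture of Ishikawa and Koutschan, which is true after a sign
correction.
\end{abstract}

\section{Introduction}
Pfaffians of the form $\Pf\big((j-i)\mu_{i+j}\big)$ are skew-symmetric
counterparts of Hankel determinants. Ishikawa, Tagawa, and
Zeng~\cite[Conjecture~6.2]{ITZ} predicted product formulas for them when
$\mu$ is, up to a shift, the sequence of Motzkin, central Delannoy, or
Schr\"oder numbers, or of Narayana polynomials. These formulas are the
main results of Ishikawa and Koutschan~\cite{IK}. We prove all of them by
comparing coefficients of Laurent polynomials. For comparison, we first
recall the existing approaches.

The proofs in~\cite{IK} start from guessed recurrences for the normalized
cofactors of the Pfaffian, and certify the cofactor expansion by creative
telescoping on a computer. Ishikawa and Zeng~\cite{IZ} found a proof by
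hand, which extends to hyperpfaffians. They represent the sequence by
moments of a measure, turn the Pfaffian into a multiple integral by a
formula of de Bruijn type, and apply Selberg's integral; see Luque and
Thibon~\cite{LT} for earlier work in this direction.

A third approach is the closest to ours. Adler, Forrester, Nagao, and van
Moerbeke~\cite{AFNM} used the Pearson equation of a classical
weight~$\omega$ to show that the form $\int(fg'-f'g)\,\omega$ is
tridiagonal in the orthogonal polynomials of a neighbouring weight. Shen,
Li, and Yu~\cite{SLY} applied this to express Hankel Pfaffians through
the norms of those polynomials. The formulas considered here can be
derived from the Jacobi case, once the measures have been identified and
the Gamma function values of the norms have been specialized.

We keep the Wronskian $fg'-f'g$ and the aim of reaching a tridiagonal
matrix, and we claim neither idea as new. The simplification is that the
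theory behind them can be dropped. The Motzkin number $M_m$ is the
constant term of $(1-z^{-2})y^m$, where $y=z+1+z^{-1}$, and the factor
$1-z^{-2}$ is just $dy/dz$. So if we differentiate with respect to~$z$,
the chain rule absorbs the weight, and all that remains to be computed is
the Wronskian of two monomials.

Section~\ref{sec.pf} collects the elementary facts that we use.
Sections~\ref{sec.motz}--\ref{sec.nara} prove Theorems~2, 3, 4 and
Corollary~5 of~\cite{IK}, starting from the binomial sums that define the
sequences. In Section~\ref{sec.appl} we apply the method to the other
columns of the Motzkin triangle, and thereby correct and prove
Conjecture~9 of~\cite{IK}. We know of no earlier solution of that
conjecture.

\section{Pfaffians and Wronskians}\label{sec.pf}
Rows and columns are numbered $0,\dots,2n-1$, so our indices $i,j$ are
smaller by one than those in~\cite{IK}. An expression carrying the factor
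$j-i$ is read as zero when $i=j$.

The Pfaffian of a skew-symmetric matrix $B=(b_{r,s})$ is the sum, over all
perfect matchings of the index set, of $\pm\prod b_{r,s}$. The product
runs over the matched pairs $r<s$, and the sign is $-1$ raised to the
number of crossings; two pairs $\{r,s\}$ and $\{r',s'\}$ cross if
$r<r'<s<s'$ (see~\cite{St}). The empty Pfaffian is~$1$. We need the
textbook rule
\begin{equation}\label{eq.cong}
  \Pf(PBP^\T)=\det P\cdot\Pf B
\end{equation}
for square matrices~$P$. (By $\Pf^2=\det$ the two sides agree up to sign
as polynomials in the entries, and $P=I$ fixes the sign.) For column
vectors $p,q$, let $p\wedge q$ be the matrix $(p_iq_j-q_ip_j)_{i,j}$. If
$P$ has columns~$p_r$, then
$PBP^\T=\sum_{r<s}b_{r,s}\,p_r\wedge p_s$.

\begin{proposition}\label{prop.tri}
For $r\geq0$ let $p_r=(p_{i,r})_{0\leq i<2n}$ be a column vector with
$p_{i,r}=0$ whenever $i<r$, and let $w_r$ be a scalar. Then
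\[
  \Pf\Big(\sum_{r\geq0}w_r\,p_r\wedge p_{r+1}\Big)
  =\prod_{i=0}^{2n-1}p_{i,i}\,\prod_{k=0}^{n-1}w_{2k}.
\]
\end{proposition}
\begin{proof}
The matrix is $PBP^\T$, where $P=(p_0,\dots,p_{2n-1})$ is triangular and
$B$ is tridiagonal with $b_{r,r+1}=w_r$. Only the matching
$\{0,1\},\{2,3\},\dots$ contributes to $\Pf B$. Now
apply~\eqref{eq.cong}.
\end{proof}

A prime denotes $d/dz$, and $[z^r]f$ is the coefficient of $z^r$ in~$f$.
For finite sums $f=\sum f_rz^r$ and $g=\sum g_sz^s$, termwise
differentiation gives the Wronskian
\begin{equation}\label{eq.W}
  W(f,g):=fg'-f'g=\sum_{r,s}(s-r)f_rg_s\,z^{r+s-1}.
\end{equation}
If the exponents are integers, the constant term comes from the index
pairs $(-r,r+1)$ and $(r+1,-r)$ with $r\geq0$:
\begin{equation}\label{eq.ct}
  [z^0]\,W(f,g)=\sum_{r\geq0}(2r+1)\,(f_{-r}\,g_{r+1}-f_{r+1}\,g_{-r}).
\end{equation}
Finally, for any Laurent polynomial~$y$ the chain rule gives
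\begin{equation}\label{eq.chain}
  W(y^i,y^j)=(j-i)\,y'\,y^{i+j-1}.
\end{equation}

\section{The Motzkin Number Pfaffian}\label{sec.motz}
We begin with the Motzkin numbers
$M_m=\sum_{k}\frac{1}{k+1}\binom{m}{2k}\binom{2k}{k}$.

\begin{theorem}[{\cite[Theorem~2]{IK}}]\label{thm.motz}
For every $n\geq1$,
\[
  \Pf\big((j-i)M_{i+j-1}\big)_{0\leq i,j<2n}=\prod_{k=0}^{n-1}(4k+1).
\]
\end{theorem}
\begin{proof}
Let $y=z+1+z^{-1}$, so that $y'=1-z^{-2}$. The constant term of
$y'\cdot(z+z^{-1})^l$ is zero for odd~$l$, and is
$\binom{2k}{k}-\binom{2k}{k+1}=\frac1{k+1}\binom{2k}{k}$ for $l=2k$. Hence
$M_m=[z^0]\,y'y^m$ by the binomial theorem.

Put $p_{i,r}=[z^r]\,y^i=[z^{-r}]\,y^i$. By~\eqref{eq.chain}
and~\eqref{eq.ct},
\begin{equation}\label{eq.key}
  (j-i)M_{i+j-1}=[z^0]\,W(y^i,y^j)
  =\sum_{r\geq0}(2r+1)\,(p_{i,r}\,p_{j,r+1}-p_{i,r+1}\,p_{j,r}).
\end{equation}
Since $p_{i,i}=1$ and $p_{i,r}=0$ for $i<r$, Proposition~\ref{prop.tri}
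with $w_r=2r+1$ gives the result.
\end{proof}

For $n=2$, Identity~\eqref{eq.key} reads
\[
\begin{pmatrix}0&1&2&6\\-1&0&2&8\\-2&-2&0&9\\-6&-8&-9&0\end{pmatrix}
=P\begin{pmatrix}0&1&0&0\\-1&0&3&0\\0&-3&0&5\\0&0&-5&0\end{pmatrix}P^\T,
\qquad
P=\begin{pmatrix}1&0&0&0\\1&1&0&0\\3&2&1&0\\7&6&3&1\end{pmatrix},
\]
and the Pfaffian is $1\cdot5$. The matrix $P$ is one half of the triangle
of trinomial coefficients.

Identity~\eqref{eq.key} has two precursors. Since $z^r+z^{-r}$ is a
rescaled Chebyshev polynomial in~$y-1$, it is an explicit instance of the
tridiagonal form in~\cite{AFNM}. Moreover, in~\cite[Section~6]{IK} an
addition formula for ${}_2F_1$ series is used to write the Motzkin matrix
as a sum which, in our notation, is
$\sum_{k\geq1}k\,(p_{k-1}-p_{k+1})\wedge p_k$. Regrouping this sum
gives~\eqref{eq.key}. In that paper it serves to deduce a minor summation
formula from the Pfaffian, after the latter has been evaluated by
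computer.

\section{The Delannoy Number Pfaffian}\label{sec.dela}
The central Delannoy numbers $D_m=\sum_k\binom mk\binom{m+k}{k}$ are
constant terms without the factor~$y'$. We therefore form the Wronskian
with respect to~$y$, and use the chain rule afterwards.

\begin{theorem}[{\cite[Theorem~3]{IK}}]\label{thm.dela}
For every $n\geq1$,
\[
  \Pf\big((j-i)D_{i+j-1}\big)_{0\leq i,j<2n}
  =2^{n^2-1}(2n-1)\prod_{k=1}^{n-1}(4k-1).
\]
\end{theorem}
\begin{proof}
The binomial theorem gives
$D_m=[z^m]\,(1+z)^m\big(1+(1+z)\big)^m=[z^0]\,(z+3+2z^{-1})^m$. Replacing
$z$ by $cz$, where $c=\sqrt2$, we get $D_m=[z^0]\,y^m$ with
$y=3+c(z+z^{-1})$.

Define column vectors $t_r$ and $u_r$ by $t_{i,r}=[z^r]\,y^i$ and
$u_{i,r}=[z^r]\,iy^{i-1}$. Both are unchanged under $r\mapsto-r$.
Comparing coefficients in $z\,(y^i)'=c(z-z^{-1})\,iy^{i-1}$ shows that
$r\,t_r=c(u_{r-1}-u_{r+1})$. The $(i,j)$ entry of our matrix is the
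constant term of $y^i\cdot jy^{j-1}-iy^{i-1}\cdot y^j$, so the matrix
equals
\[
  t_0\wedge u_0+2\sum_{r\geq1}t_r\wedge u_r
  =t_0\wedge u_0+\sum_{r\geq1}\frac{2c}{r}
   \big(u_{r-1}\wedge u_r+u_r\wedge u_{r+1}\big).
\]
Proposition~\ref{prop.tri} applies with
$(p_0,p_1,p_2,\dots)=(t_0,u_0,u_1,\dots)$. Here $p_{0,0}=w_0=1$, and for
$i,k\geq1$ we have $p_{i,i}=ic^{i-1}$ and
$w_{2k}=2c\big(\frac1{2k-1}+\frac1{2k}\big)$. Thus the Pfaffian is
\[
  (2n-1)!\;c^{(n-1)(2n-1)}\prod_{k=1}^{n-1}\frac{2c\,(4k-1)}{(2k-1)\,2k}
  =2^{n-1}c^{2n(n-1)}\,(2n-1)\prod_{k=1}^{n-1}(4k-1),
\]
and $2^{n-1}c^{2n(n-1)}=2^{n^2-1}$.
\end{proof}

\section{The Narayana Polynomial Pfaffian}\label{sec.nara}
Let $x$ be an indeterminate. The Narayana polynomials are $N_0(x)=1$ and
$N_m(x)=\frac1m\sum_k\binom mk\binom m{k-1}x^k$ for $m\geq1$.

\begin{theorem}[{\cite[Theorem~4]{IK}}]\label{thm.nara}
For every $n\geq0$ we have the polynomial identity
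\[
  \Pf\big((j-i)N_{i+j}(x)\big)_{0\leq i,j<2n}
  =x^{n^2}\prod_{k=0}^{n-1}(4k+1).
\]
\end{theorem}
\begin{proof}
Let $y=(1+xz)(1+z^{-1})$. For $m\geq1$ the definition says that
$N_m(x)=\frac1m[z^1]\,y^m=[z^0]\,y'y^{m-1}$. Put
$p_{i,r}=[z^{-r}]\,y^i$, so that $p_{i,i}=1$ and $p_{i,r}=0$ for $i<r$.
Since $y$ is invariant under $z\mapsto1/(xz)$, we have
$[z^r]\,y^i=x^rp_{i,r}$. By~\eqref{eq.chain} and~\eqref{eq.ct},
\[
  (j-i)N_{i+j}(x)=[z^0]\,W(y^i,y^j)
  =\sum_{r\geq0}(2r+1)x^{r+1}\,(p_{i,r}\,p_{j,r+1}-p_{i,r+1}\,p_{j,r}).
\]
By Proposition~\ref{prop.tri} the Pfaffian is
$\prod_{k=0}^{n-1}(4k+1)x^{2k+1}$, as claimed.
\end{proof}

\begin{corollary}[{\cite[Corollary~5]{IK}}]
The Schr\"oder numbers
$S_m=\sum_k\frac1{k+1}\binom{m+k}{2k}\binom{2k}{k}$ satisfy
\[
  \Pf\big((j-i)S_{i+j}\big)_{0\leq i,j<2n}=2^{n^2}\prod_{k=0}^{n-1}(4k+1)
  \qquad(n\geq0).
\]
\end{corollary}
\begin{proof}
As observed in~\cite{ITZ}, this is the case $x=2$. Indeed, for $m\geq1$,
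\[
  mN_m(2)=[z^{m+1}]\,(1+z)^m\big((1+z)+z\big)^m
  =\sum_k\binom mk\binom{m+k}{k+1}=mS_m.\qedhere
\]
\end{proof}

\section{Application to the Motzkin Triangle}\label{sec.appl}
So far we have used only the constant term of~\eqref{eq.W}. Its other
coefficients lead to the other columns of the Motzkin triangle. For
$k\geq1$, let $\cM^{(k)}_{m+1}$ count the paths from $(0,0)$ to $(m,k-1)$
with steps $(1,1)$, $(1,0)$, $(1,-1)$ that stay weakly above the
horizontal axis. Conjecture~9 of~\cite{IK} concerns the Pfaffians of
\[
  A_0=\Big((j-i)\cM^{(k)}_{i+j}\Big)_{0\leq i,j<2n},\qquad
  A_1=\Big((j-i)\big(\cM^{(k)}_{i+j}+\cM^{(k)}_{i+j+1}\big)\Big)_{0\leq i,j<2n}.
\]

\begin{theorem}\label{thm.gen}
Let $n,k\geq1$ and $\varepsilon\in\{0,1\}$, and write $n=qk+\rho$ with
$0\leq\rho<k$. If $\rho=0$ or $2\rho-1+\varepsilon=k$, then
\[
  \Pf A_\varepsilon=(-1)^{q\binom k2}\,(2\rho-1)!!\,
  \prod_{i=0}^{q-1}\prod_{j=0}^{k-1}(4ki+4\rho+2j+k+\varepsilon),
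\]
where $(2\rho-1)!!=1\cdot3\cdots(2\rho-1)$ and $(-1)!!=1$. Otherwise
$\Pf A_\varepsilon=0$.
\end{theorem}
\begin{proof}
Let $y=z+1+z^{-1}$. By the reflection principle,
\[
  \cM^{(k)}_{m+1}=[z^{k-1}]\,y^m-[z^{k+1}]\,y^m=[z^{k-1}]\,y'y^m.
\]
Put $v=(z^{1/2}+z^{-1/2})^\varepsilon$, so that $v^2=(1+y)^\varepsilon$.
Since $W(vf,vg)=v^2W(f,g)$, Equation~\eqref{eq.chain} shows that the
$(i,j)$ entry of $A_\varepsilon$ is $[z^{k-1}]\,W(vy^i,vy^j)$. Let
$\delta=\varepsilon/2$, and put
$p_{i,r}=[z^r]\,vy^i=[z^{-r}]\,vy^i$ for $r\in\delta+\Z$. Collecting the
terms with $r+s=k$ in~\eqref{eq.W}, we obtain
\[
  A_\varepsilon=\sum_{s\in\delta+\Z,\ s>k/2}(2s-k)\;p_{|s-k|}\wedge p_s.
\]
The columns $p_r$ indexed by $V_n=\{\delta,\delta+1,\dots,\delta+2n-1\}$
form a unitriangular matrix, and all later columns vanish.
By~\eqref{eq.cong}, $\Pf A_\varepsilon$ is therefore the signed, weighted
sum $\beta_n$ over the perfect matchings of the following graph on~$V_n$:
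each vertex $s>k/2$ is joined to the smaller vertex $|s-k|$ by an edge of
weight $2s-k$. The only possible neighbours of a vertex $r$ are $|r-k|$
and $r+k$. We set $\beta_0=1$.

Suppose that $n\geq k$. Each of the $k$ largest vertices $s$ has $s-k$ as
its only neighbour. These $k$ forced edges cover the $2k$ largest
vertices. They cross pairwise, and they cross no other edge of a
matching. Hence
\begin{equation}\label{eq.rec}
  \beta_n=(-1)^{\binom k2}\,\beta_{n-k}
  \prod_{j=0}^{k-1}\big(4(n-k)+2j+k+\varepsilon\big).
\end{equation}

Now suppose that $0<n<k$, and let $\tau=\delta+2n-1$ be the largest
vertex. We compare the integer $\tau+\delta=2n-1+\varepsilon$ with~$k$.
\begin{itemize}
\item If $\tau+\delta<k$, then the vertex $\delta$ is isolated, so
$\beta_n=0$.
\item If $\tau+\delta=k$, then the edges are the $n$ nested pairs
$\{k-s,s\}$. Their weights are $1,3,\dots,2n-1$, so $\beta_n=(2n-1)!!$.
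\item If $\tau+\delta>k$, put $e=1-\delta$. Then $k+e\leq\tau<2k-e$. Thus
$k-e$ and $k+e$ are two distinct vertices with no neighbour other
than~$e$, so $\beta_n=0$.
\end{itemize}
Applying~\eqref{eq.rec} $q$ times reduces $\beta_n$ to $\beta_\rho$ and
yields the stated formula.
\end{proof}

Without the factor $(-1)^{q\binom k2}$, these are exactly the values
conjectured in~\cite{IK}. The parameter $m$ used there is $q$ if
$\rho=0$. In the other nonzero case it is $q+1$, and the conjectured
prefactor combines with the factors for $i=0$ to give $(2\rho-1)!!$. The
sign cannot be omitted. For $k=n=2$ the numbers
$\cM^{(2)}_1,\dots,\cM^{(2)}_5$ are $0,1,2,5,12$, so that
\[
  \Pf A_0=0\cdot12-2\cdot10+6\cdot2=-8,
\]
whereas the conjecture predicts~$8$.

Ishikawa and Koutschan also ask for a combinatorial explanation of these
product formulas. The proofs above give an algebraic one: after a
triangular change of basis, at most one perfect matching survives. We
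leave open the problem of realizing this cancellation by an explicit
sign-reversing involution on families of Motzkin paths.

\end{document}
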